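# Quasipositivity and the worst double point of a plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the greatest $k$ for which a reduced pseudoholomorphic curve of degree $d$ in $\mathbb{CP}^2$ has a singular point of type $A_k$. Up to terms of lower order, this number has been known to lie between $\frac23d^2$ and $\frac34d^2$. I show that it is exactly $\lceil\frac34(d-1)^2\rceil$ for every $d\ge2$. The same number decides whether there is an optimal cobordism between the torus links $O\{2,k+1\}$ and $O\{d,d\}$. The curves come from deleting positive bands from a full twist. As an application, I find the smooth cobordism distance from a torus knot $O\{p,q\}$, $p<q$, to any two-string torus knot: exactly if $q\equiv1\pmod p$, and to within $2p$ in general. A last section gives a sharp analogue of Davenport's inequality for braids on any number of strings.

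## 1. A short history of double points

A *double point* of a reduced complex plane curve is a singular point of multiplicity two. In suitable local coordinates it is $w^2=z^{k+1}$, for a unique $k\ge1$. It is then said to have *type $A_k$*, and its link is the torus link $O\{2,k+1\}$.

How large can $k$ be on a curve of degree $d$? For $d=2,\dots,6$ the answers are $1,3,7,12,19$. Gusein-Zade and Nekhoroshev [9] showed that, up to terms of lower order, the answer lies between $\frac{15}{28}d^2$ and $\frac34d^2$. Orevkov [14] raised the lower constant to $\frac7{12}$.

The upper bound is topological. It therefore applies to *pseudoholomorphic curves*, that is, curves which are $J$-holomorphic for some almost complex structure $J$ on $\mathbb{CP}^2$ tamed by the Fubini–Study form. Such curves can be built from braids, and in this way Orevkov [14] reached the constant $\frac23$. As far as I know, the gap between $\frac23$ and $\frac34$ has remained open.

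The same gap appears in knot theory. Baader [1] began a systematic study of smooth cobordisms between torus links. Feller [7] determined the cobordism distance from two-string torus knots to torus knots on three or four strings. Baader, Feller, Lewark and Zentner [2] did the same for six strings. In each of these cases the lower bound from the invariants $\tau$ and $\upsilon$ is attained. For many strings, the constructions in [7] again stop at $\frac23$, while the obstruction sits at $\frac34$. The locally flat version of the distance problem is studied in [3].

In §3 I close the gap, in every degree: a reduced pseudoholomorphic curve of degree $d$ can have a point of type $A_k$ if and only if
$$k\le\Bigl\lceil\tfrac34(d-1)^2\Bigr\rceil .$$

The method is taken from Rudolph [18]. He deduced from the theorem of Kronheimer and Mrowka [11] that the surface of a quasipositive braid has the greatest possible Euler characteristic. He then compared a given braid with a simpler one by deleting letters, each deletion being one saddle of a cobordism. Here the given braid is the full twist, and the work lies in choosing which bands to delete. That choice is made in §2. Section 4 treats cobordism distances, and §5 treats powers of the full twist.

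*Remarks.* (1) The construction is what is new, and it uses nothing but the braid relations. The matching upper bound is read off from a theorem of Zemke [20]. For even $d$ that bound is classical, coming from the intersection form of the double plane. For points with one branch, compare also [4, 5].

(2) I do not show that the curves can be made algebraic. The algebraic problem remains open. The theorem does show that its upper bound cannot be lowered by any argument valid for pseudoholomorphic curves.

(3) If the Milnor number may be spread over many points, the constant $\frac34$ is attained algebraically. Persson's curves [17] have degree $2n$ and $3n$ points of type $A_{n-1}$. Lemma 2 below can be viewed as a braid counterpart of those curves. Lemma 3 then gathers everything into one point, with no loss.

## 2. Quasipositive cobordisms

### Deleting bands

**Definitions.** Let $B_n$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$ and exponent sum $e$. A *positive band* is a conjugate of a standard generator, and a product of positive bands is *quasipositive*. Write
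$$\beta\succeq_u\gamma$$
if $\beta$ is conjugate to the product of $\gamma$ with $u$ positive bands. In that case $u=e(\beta)-e(\gamma)$.

Since $xby=xy\,(y^{-1}by)$, deleting $u$ positive bands from any places in a product $\beta$ leaves a braid $\gamma$ with $\beta\succeq_u\gamma$. Also, $\beta\succeq_u\gamma\succeq_v\gamma'$ implies $\beta\succeq_{u+v}\gamma'$.

A *cobordism* from a link $L_0$ to a link $L_1$ is a smooth, compact, oriented surface $Q\subset S^3\times[0,1]$ running from $L_0$ to $L_1$, every component of which meets both ends. If $\beta\succeq_u\gamma$, then there is a cobordism from $\widehat\gamma$ to $\widehat\beta$ consisting of $u$ saddles.

Let $\chi_s(L)$ be the greatest Euler characteristic of a smooth oriented surface in $D^4$ with boundary $L$ and no closed components. By gluing, every cobordism satisfies $\chi(Q)\le\chi_s(L_1)-\chi_s(L_0)$. Call $Q$ *optimal* if equality holds.

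**Theorem** [18, §3]. *If $\beta\in B_n$ is quasipositive, then $\chi_s(\widehat\beta)=n-e(\beta)$.*

So deleting bands gives an optimal cobordism whenever what is left is quasipositive. The theorem also gives $\chi_s(O\{p,q\})=p+q-pq$ for $p,q\ge1$.

Put $\delta=\sigma_1\cdots\sigma_{n-1}$. The *full twist* $\Delta^2=\delta^n$ is central, the closure of $\delta^q$ is $O\{n,q\}$, and
$$\delta\sigma_i=\sigma_{i+1}\delta\quad(1\le i\le n-2),\qquad \delta^2\sigma_{n-1}=\sigma_1\delta^2. \tag{1}$$
The number of bands to be deleted from each full twist will be
$$t_n=\Bigl\lfloor\frac{(n-1)^2}{4}\Bigr\rfloor=\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor=\binom n2-\Bigl\lfloor\frac{n^2}4\Bigr\rfloor .$$

### Strings in pairs

For the rest of this section $n\ge3$. Let $G_{\rm odd}$ and $G_{\rm ev}$ be the subgroups of $B_n$ generated by the $\sigma_i$ with $i$ odd and $i$ even, respectively. Both are abelian. Put $h=\lfloor(n-1)/2\rfloor$, and for $1\le i\le h$ put
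$$P_i=\sigma_{2i}\,\theta_i\,\sigma_{2i},\qquad
\theta_i=\begin{cases}\sigma_{2i-1}\sigma_{2i+1},&2i<n-1,\\ \sigma_{2i-1}^2,&2i=n-1.\end{cases}$$
Finally, let $R=P_1P_2\cdots P_h$.

Think of the strings as grouped in adjacent pairs, with one left over if $n$ is odd. Then $G_{\rm odd}$ twists the pairs. The braid $P_i$ passes one pair across the next, or takes the last pair around the single string.

**Lemma 1.** *Each $P_i$ normalizes $G_{\rm odd}$. For even $j$ with $2\le j\le n$,*
$$(\sigma_1\cdots\sigma_{j-1})^2=\sigma_1P_1\cdots P_{j/2-1}\,\sigma_{j-1}. \tag{2}$$
*Moreover, $\Delta^2\in R^{\lfloor n/2\rfloor}G_{\rm odd}$.*

*Proof.* If $2i<n-1$, two braid relations give
$$P_i\sigma_{2i-1}=\sigma_2{}_{i}\sigma_{2i+1}\sigma_{2i}\sigma_{2i-1}\sigma_{2i}=\sigma_{2i+1}P_i,$$
and symmetrically $P_i\sigma_{2i+1}=\sigma_{2i-1}P_i$. If $2i=n-1$, write $x=\sigma_{n-2}$ and $y=\sigma_{n-1}$, so that $P_h=yx^2y$. Then
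$$y^2xy^2=yxyxy=P_hx=xP_h. \tag{3}$$
In both cases $P_i$ commutes with all the other odd generators. So $P_i$ normalizes $G_{\rm odd}$.

By commuting distant generators,
$$(\sigma_1\cdots\sigma_{j-1})^2=\sigma_1(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{j-1}\sigma_{j-2})\,\sigma_{j-1}.$$
Grouping the parentheses in twos gives (2). If $n$ is even, it follows that $\delta^2\in RG_{\rm odd}$, and $\Delta^2=(\delta^2)^{n/2}$.

Let $n$ be odd, and put $\varepsilon=\delta\sigma_{n-1}$. By (1) and induction, $\varepsilon^j=\delta^j\sigma_{n-j}\cdots\sigma_{n-1}$ for $1\le j\le n-1$. In particular $\varepsilon^{n-1}=\Delta^2$. By (2), with $j=n-1$, and by (3),
$$\varepsilon^2=(\sigma_1\cdots\sigma_{n-2})(\sigma_1\cdots\sigma_{n-3})\,y^2xy^2=\sigma_1P_1\cdots P_{h-1}P_h\,x\in RG_{\rm odd}.$$
Since $\Delta^2=(\varepsilon^2)^{(n-1)/2}$, the proof is complete. ∎

The next lemma says that, once the twisting of the pairs has been moved out of the way, each $P_i$ costs just one band.

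**Lemma 2.** *Let $\beta\in P_{i_1}\cdots P_{i_c}G_{\rm odd}$.*

(a) *If the word $P_{i_1}\cdots P_{i_c}$ begins with $R$, then $\delta\beta\succeq_c\delta S\delta E$ for some $S\in G_{\rm odd}$ and $E\in G_{\rm ev}$.*

(b) *If the word begins with $R^2$, then $\beta\succeq_c\delta S\delta E$ for some $S\in G_{\rm odd}$ and $E\in G_{\rm ev}$.*

*Proof.* Let $b_i$ be the positive band $\theta_i\sigma_{2i}\theta_i^{-1}$. Then
$$\sigma_{2i}b_i=P_i\theta_i^{-1}\in P_iG_{\rm odd}.$$
Let $X$ be obtained from the word $\delta=\sigma_1\sigma_2\cdots\sigma_{n-1}$ by replacing each even letter $\sigma_{2i}$ with $\sigma_{2i}b_i$. By Lemma 1, $X\in RG_{\rm odd}$.

In case (a), remove the initial $R$ from the given word, and replace each remaining $P_i$ with $\sigma_{2i}b_i$. Call the result $Y$. Then $XY$ normalizes $G_{\rm odd}$ and lies in the same coset of $G_{\rm odd}$ as $\beta$. Hence $\beta=SXY$ for some $S\in G_{\rm odd}$.

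In case (b), form $Y$ in the same way after removing the initial $R^2$. As $S$ runs through $G_{\rm odd}$, the product $XSXY$ runs through the whole coset of $\beta$. Hence $\beta=XSXY$ for some $S$.

In either case, delete all $c$ of the bands $b_i$. This turns $X$ into $\delta$, and $Y$ into a word $E$ in the even generators. ∎

### Gathering the twists

**Lemma 3.** *Let $S\in G_{\rm odd}$ and $E\in G_{\rm ev}$, and put $\gamma=\delta S\delta E$ and $\ell=e(\gamma)-n+2$. Then $\widehat\gamma=O\{2,\ell\}$, and $\gamma\succeq_{n-2}\sigma_1^{\ell}$.*

*Proof.* Of the groups $G_{\rm odd}$ and $G_{\rm ev}$, let $G$ be the one containing $\sigma_{n-1}$, and let $G'$ be the other. After a cyclic permutation, $\gamma=\delta Z'\delta Z$ with $Z'\in G'$ and $Z\in G$. By (1), $\delta Z'\delta^{-1}\in G$. So $\gamma$ is conjugate to an element of $\delta^2G$.

Suppose $\sigma_i\in G$, $i\le n-3$, and $Z\in G$. Then $\delta^2\sigma_i^aZ=\sigma_{i+2}^a\delta^2Z$, which is conjugate to $\delta^2Z\sigma_{i+2}^a$. Since $G$ is abelian, we can use this to move every exponent up to $\sigma_{n-1}$. Thus $\gamma$ is conjugate to $\delta^2\sigma_{n-1}^N$, where $N=e(\gamma)-2(n-1)$.

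Now put $\delta'=\sigma_2\cdots\sigma_{n-1}$. One braid relation gives $\delta^2=\sigma_2\sigma_1\delta'^2$, so
$$\delta^2\sigma_{n-1}^N=\sigma_2\,\sigma_1\,\delta'^2\sigma_{n-1}^N .$$
The letter $\sigma_1$ occurs only once on the right. Deleting it is both the deletion of a positive band and, if the first string is discarded, a Markov destabilization. By (1), applied to the last $n-1$ strings, what remains is
$$\sigma_2\delta'^2\sigma_{n-1}^N=\delta'^2\sigma_{n-1}^{N+1}.$$
After $n-2$ such steps we reach $\sigma_{n-1}^{N+n}=\sigma_{n-1}^{\ell}$ on the last two strings. This gives both assertions, as $\sigma_{n-1}$ is conjugate to $\sigma_1$. ∎

**Example.** For $n=4$ we have $X=\sigma_1\sigma_2b_1\sigma_3$ and $\Delta^2=X\sigma_1^2\sigma_3^2X$. Deleting two bands leaves $\delta\sigma_1^2\sigma_3^2\delta$, whose closure is $O\{2,8\}$. This is the link of the $A_7$ point of two conics which meet only once.

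## 3. Zemke's inequality; the worst double point

For $d\ge2$ and $m\ge1$, put
$$\kappa(d,m)=m\left(\binom d2+\Bigl\lfloor\frac{d^2}4\Bigr\rfloor\right)-d+1=md(d-1)-mt_d-d+1 .$$
In particular $\kappa(d,1)=(d-1)^2-t_d=\lceil\frac34(d-1)^2\rceil$. Only $m=1$ is needed in this section; the general case is used in §5.

**Proposition.** *Let $\kappa=\kappa(d,m)$. There is a braid $\gamma\in B_d$ with closure $O\{2,\kappa+1\}$ such that*
$$\Delta^{2m}\succeq_{mt_d}\gamma\succeq_{d-2}\sigma_1^{\kappa+1}.$$

*Proof.* If $d=2$, take $\gamma=\Delta^{2m}$. If $d=3$ and $m=1$, delete the first $\sigma_2$ from $\Delta^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$, leaving $\gamma=\sigma_1^4\sigma_2$.

In all other cases $m\lfloor d/2\rfloor\ge2$. By Lemma 1, $\Delta^{2m}\in R^{m\lfloor d/2\rfloor}G_{\rm odd}$, and this power of $R$ is a word of length $mt_d$ in the $P_i$. Lemma 2(b) gives $\Delta^{2m}\succeq_{mt_d}\gamma$ with $\gamma=\delta S\delta E$. Lemma 3 applies, with
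$$\ell=md(d-1)-mt_d-d+2=\kappa+1. \qquad∎$$

For the converse I use the concordance invariant $\upsilon(K)=\Upsilon_K(1)$ of Ozsváth, Stipsicz and Szabó [15]. For odd $\ell\ge1$ it satisfies $\upsilon(O\{2,\ell\})=-(\ell-1)/2$. Let $W_m$ be the connected sum of $D^4$ with $m$ copies of $\overline{\mathbb{CP}}{}^2$. The following is [20, Theorem 1.1], evaluated at $t=1$.

**Zemke's Inequality.** *If a knot $K\subset\partial W_m$ bounds a smooth, connected, oriented surface of genus $g$ in the class $(d_1,\dots,d_m)\in H_2(W_m,\partial W_m)$, then*
$$\upsilon(K)\ge-g-\sum_i\lfloor d_i^2/4\rfloor .$$

**Lemma 4.** *Suppose $O\{2,k+1\}$, $k\ge1$, bounds a smooth oriented surface $F\subset W_m$ without closed components, in the class $\pm(d,\dots,d)$, with*
$$\chi(F)=k+2d-1-md(d-1).$$
*Then $k\le\kappa(d,m)$.*

*Proof.* Let $\ell$ be whichever of $k+1$ and $k+2$ is odd. Attaching $\ell-k-1$ saddles to $F$ gives a surface bounded by the knot $O\{2,\ell\}$. This surface is connected, and its genus satisfies $2g=\ell-k-\chi(F)$. Zemke's Inequality says that $\ell-1\le2g+2m\lfloor d^2/4\rfloor$. Hence
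$$k-1+\chi(F)\le2m\lfloor d^2/4\rfloor .$$
Substituting the value of $\chi(F)$ gives the result. ∎

The link $O\{d,md\}$ arises from the trivial $d$-string closed braid by $m$ full twists. It therefore bounds $d$ disjoint disks in $W_m$, each in the class $(1,\dots,1)$. Call these the *standard disks*.

**Theorem.** *For $d\ge2$ and $k\ge1$, the following are equivalent.*

(i) $k\le\lceil\frac34(d-1)^2\rceil$.

(ii) *The braid $\sigma_1^{-k-1}\Delta^2\in B_d$ is quasipositive.*

(iii) *Some reduced pseudoholomorphic curve of degree $d$ in $\mathbb{CP}^2$ has a point of type $A_k$.*

(iv) *There is an optimal cobordism from $O\{2,k+1\}$ to $O\{d,d\}$.*

*Proof.* Put $\kappa=\kappa(d,1)$.

(i)⇒(ii). By the Proposition, $\Delta^2$ is conjugate to the product of $\sigma_1^{k+1}$ with some positive bands. Being central, it is equal to that product.

(ii)⇒(iii). Every factorization of $\Delta^2\in B_d$ into conjugates of positive powers of $\sigma_1$ is the braid monodromy factorization of a reduced pseudoholomorphic curve of degree $d$ [10]. A factor conjugate to $\sigma_1^{j+1}$ gives a point of type $A_j$ if $j\ge1$, and a smooth point with vertical tangent if $j=0$. Apply this to the factorization provided by (ii).

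(iii)⇒(i). A reduced pseudoholomorphic curve has finitely many singular points, each with the topological type of a complex curve singularity, and it obeys the adjunction formula [12, 13]. Any two of its components meet. So replacing every singular point by its Milnor fiber gives a closed connected surface of degree $d$ and Euler characteristic $3d-d^2$.

Remove the ball containing the Milnor fiber of the $A_k$ point. That fiber has Euler characteristic $1-k$. After reversing the ambient orientation, we are left with a surface in $W_1$ bounded by $O\{2,k+1\}$. It has class $\pm d$, no closed components, and Euler characteristic $k-1+3d-d^2$. Lemma 4 gives $k\le\kappa$.

(i)⇒(iv). There are $\kappa-k$ saddles from $O\{2,k+1\}$ to $O\{2,\kappa+1\}$. By the Proposition, there are $t_d$ more from there to $O\{d,d\}$. The total is $(d-1)^2-k$. By Rudolph's theorem this equals $\chi_s(O\{2,k+1\})-\chi_s(O\{d,d\})$, so the cobordism is optimal.

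(iv)⇒(i). An optimal cobordism has Euler characteristic $k-(d-1)^2$. Cap its $O\{d,d\}$ end with the standard disks. The result is a surface in $W_1$ of class $\pm d$, without closed components, and with Euler characteristic $k-1+3d-d^2$. Lemma 4 applies again. ∎

**Example.** For $d=2,\dots,10$ the greatest values of $k$ are $1,3,7,12,19,27,37,48,61$. The first five are the algebraic values recalled in §1.

## 4. Cobordism results

For knots $K$ and $J$, let $\operatorname{dist}(K,J)$ be the least genus of a cobordism between them. Let $\tau$ be the invariant of [16], and put
$$\lambda(K,J)=\max\{\,|\tau(K)-\tau(J)|,\ |\upsilon(K)-\upsilon(J)|\,\}.$$
Then $\lambda\le\operatorname{dist}$ by [15, 16].

For coprime $p,q\ge1$, let $t(p,q)$ be the value of $\tau+\upsilon$ on $O\{p,q\}$. It is symmetric in $p$ and $q$, and $t(p,1)=0$. I use three known facts:

- $\tau(O\{p,q\})=(p-1)(q-1)/2$ [16];
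- $\upsilon(O\{p,p+1\})=-\lfloor p^2/4\rfloor$ [15];
- $\upsilon(O\{p,q+p\})=\upsilon(O\{p,q\})+\upsilon(O\{p,p+1\})$ [8].

Together they give
$$t(p,q+p)=t(p,q)+t_p. \tag{4}$$
Now $p(p-2)/4\le t_p\le p(p-1)/4$. So induction along the Euclidean algorithm, starting from the pairs $(p,1)$ with $p\ge2$, shows that for $(p,q)\ne(1,1)$,
$$\tfrac14(p-2)(q-2)\le t(p,q)\le\tfrac14(p-1)(q-1). \tag{5}$$

**Proposition.** *Let $K=O\{p,q\}$, with $p,q$ coprime and $2\le p<q$. Let $J=O\{2,\ell\}$, with $\ell$ any odd integer. Then*
$$\lambda(K,J)\le\operatorname{dist}(K,J)<\lambda(K,J)+2p .$$
*If $q\equiv1\pmod p$, then $\operatorname{dist}(K,J)=\lambda(K,J)$.*

*Proof.* If $\ell<0$, then $\operatorname{dist}(K,J)$ is at most the sum of the genera, which is $\tau(K)-\tau(J)$. If $\ell>0$ and $p=2$, then $|q-\ell|$ saddles give $\operatorname{dist}(K,J)\le|\tau(K)-\tau(J)|$. So assume $\ell>0$ and $p\ge3$, and work in $B_p$.

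Write $q=mp+r$ with $1\le r<p$, and $r-1=2a+\iota$ with $\iota\in\{0,1\}$. Then $m\ge1$, and $K$ is the closure of $\delta\Delta^{2m}\delta^{2a+\iota}$. If $p$ is even, then $\iota=0$.

If $\iota=1$, delete the last factor $\delta$. If $p$ is odd, also delete the $2a$ letters $\sigma_{p-1}$ from $\delta^{2a}$. By Lemma 1, what remains is $\delta\beta$, where
$$\beta\in R^{m\lfloor p/2\rfloor}\,(P_1\cdots P_{\lfloor p/2\rfloor-1})^a\,G_{\rm odd}.$$
Apply Lemma 2(a). In all, we get $\delta^q\succeq_u\delta S\delta E$ with $u=mt_p+u'$, where
$$u'=\begin{cases}a(p-2)/2,&p\text{ even},\\ \iota(p-1)+a(p+1)/2,&p\text{ odd}.\end{cases}$$
By Lemma 3, these $u$ saddles join $K$ to $O\{2,\ell_0\}$, where
$$\ell_0=q(p-1)-u-p+2=2\tau(K)+1-u .$$

Let $x=u-t(p,q)$. By (4), $x=u'-t(p,r)$. In particular $x=0$ if $r=1$. In general, apply (5) to $t(p,r)$. For even $p$ it gives $x\le(p-2)/4$. For odd $p$, since $2a\le p-2$, it gives
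$$x\le\iota(p-1)+\frac{6a+(1-\iota)(p-2)}4<2p .$$

There are $|\ell-\ell_0|$ further saddles from $O\{2,\ell_0\}$ to $J$, so
$$2\operatorname{dist}(K,J)\le u+|\ell-\ell_0| .$$
If $\ell\le\ell_0$, the right side is $2(\tau(K)-\tau(J))$. If $\ell\ge\ell_0$, it is
$$2u+\ell-1-2\tau(K)=2\bigl(\upsilon(K)-\upsilon(J)\bigr)+2x .$$
Both assertions follow. ∎

**Corollary.** *For coprime $2\le p<q$ and odd $\ell>0$,*
$$\operatorname{dist}(O\{p,q\},O\{2,\ell\})=\max\Bigl\{\frac{pq}2-\frac\ell2,\ \frac\ell2-\frac{pq}4\Bigr\}+O(q),$$
*with an absolute implied constant.*

*Proof.* We have $\tau(O\{p,q\})=pq/2+O(q)$. By (5), $\upsilon(O\{p,q\})=-pq/4+O(q)$. Substitute these in the Proposition. ∎

*Remark.* The two expressions in the maximum agree at $\ell=\frac34pq$. So the two-string torus knots nearest to a large torus knot lie at about a quarter of its genus from it.

**Question.** Is $\operatorname{dist}(K,J)=\lambda(K,J)$ for every residue of $q$ modulo $p$? By [2, 7] it is when $p=3,4,6$. The argument above leaves the general case undecided.

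## 5. A "Davenport inequality" for braids

Let $f$ and $g$ be complex polynomials of degrees $2m$ and $3m$, with $f^3\ne g^2$. Davenport [6] proved that $\deg(f^3-g^2)\ge m+1$, and Stothers [19] showed that equality occurs for every $m$. Up to a constant factor, $f^3-g^2$ is the discriminant of the trigonal curve $w^3-3f(z)w+2g(z)=0$. It vanishes at infinity to order at most $5m-1$. So the worst double point such a curve can have at infinity is of type $A_{5m-2}$.

Now $5m-2=\kappa(3,m)$. For quasipositive braids, the corresponding statement holds on any number of strings.

**Claim.** *For $d\ge2$ and $k,m\ge1$, the braid $\sigma_1^{-k-1}\Delta^{2m}\in B_d$ is quasipositive if and only if $k\le\kappa(d,m)$.*

*Proof.* The Proposition of §3 gives the "if" part.

Conversely, suppose $\Delta^{2m}\succeq_u\sigma_1^{k+1}$, so that $u=md(d-1)-k-1$. The closure of $\sigma_1^{k+1}\in B_d$ is the split union of $O\{2,k+1\}$ and $d-2$ unknots. Start with the standard disks for $O\{d,md\}$ in $W_m$, attach the $u$ saddles, and cap off the $d-2$ unknots. This gives a surface $F$ of class $(d,\dots,d)$, bounded by $O\{2,k+1\}$, with
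$$\chi(F)=d-u+(d-2)=k+2d-1-md(d-1).$$

Every component of $F$ contains at least one standard disk. Suppose a closed component contains $j$ of them. Its intersection number with the rest of $F$ is $-mj(d-j)$, and this must vanish. So $j=d$, and the component is all of $F$. That is impossible, since $F$ has boundary. Hence $F$ has no closed components, and Lemma 4 gives $k\le\kappa(d,m)$. ∎
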